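# A sharp epidemic threshold for the contact process on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam, Nguyen and Sly conjectured that the contact process on a sparse random graph passes from polynomial to exponential survival time exactly at the critical value of the limiting Galton–Watson tree. We prove this for the Erdős–Rényi graph $G(n,d/n)$ for every $d\ge20$, and for configuration models satisfying an explicit exponential moment condition. The same condition gives a weak survival phase on the tree. The main tool is a bound, valid on every tree, for the sum of the squared expected occupation times.

## 1. Introduction

In the contact process, each infected vertex recovers at rate $1$ and transmits the infection along each incident edge at rate $\lambda$.

Let $\mu$ be a degree distribution with mean $\bar\mu\in(0,\infty)$. Define $\xi$ by
$$\mathbb P(\xi=k)=(k+1)\mu(k+1)/\bar\mu,$$
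and assume $d:=\mathbb E\xi\in(1,\infty)$. The configuration model $G_n$ has $n$ independent degrees with law $\mu$, conditioned to have even sum, and uniformly paired half-edges. Let $\tau_n$ be the extinction time on $G_n$, starting with all vertices infected.

Let $\lambda_1\le\lambda_2$ be the critical values for global and local survival on the Galton–Watson tree with offspring $\xi$. Following [12], define
$$\lambda_c^-=\sup\{\lambda:\ \mathbb P(\tau_n\le n^{C})\to1\text{ for some }C\},$$
$$\lambda_c^+=\inf\{\lambda:\ \mathbb P(\tau_n\ge e^{cn})\to1\text{ for some }c>0\}.$$

**Conjecture** (Nam–Nguyen–Sly [12, Conjecture 4]). $\lambda_c^-=\lambda_c^+=\lambda_1$.

### Previous results

- Mourrat and Valesin [11] and Lalley and Su [9] proved the conjecture for random regular graphs.
- Bhamidi, Nam, Nguyen and Sly [4] proved that $\lambda_c^->0$ when $\mu$ has an exponential moment. Otherwise all three thresholds vanish.
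- Nam, Nguyen and Sly [12, Theorem 5] proved
$$\lambda_c^+\le\lambda_1\le 1/(d-1).\tag{1}$$
For concentrated degree laws, including Poisson, they also proved $\lambda_c^-\ge(1-o(1))/d$ as $d\to\infty$. For fixed $d$, this leaves an interval of rates below $\lambda_1$ untreated.
- Nguyen and Sly [13] proved $\tau_n=n^{\lambda^{2+o(1)}}$ on $G(n,d/n)$ for small $\lambda$.
- Jahnel, Lüchtrath and Mönch [7] proved $\tau_n=e^{o(n)}$ for all $\lambda<\lambda_1$, and hence $\lambda_c^+=\lambda_1$. They also showed that local convergence alone cannot give a polynomial bound.

What remains is polynomial extinction for *every* $\lambda<\lambda_1$. To my knowledge, this was not known for $G(n,d/n)$ for any $d>1$.

### New results

**Theorem 1.** Suppose that $0<\lambda<\lambda_1$ and
$$\mathbb E\,e^{23\lambda^2\xi}\le4.\tag{A}$$
Then $\tau_n/\sqrt n\to0$ in probability.

**Theorem 2.** If $\mathbb E\exp\big(24\xi/(d-1)^2\big)\le4$, then
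$$\lambda_c^-=\lambda_c^+=\lambda_1<\lambda_2 .$$
The hypothesis holds for Poisson($d$) whenever $d\ge20$. For these $d$, the extinction time on $G(n,d/n)$ is, with high probability, $o(\sqrt n)$ if $\lambda<\lambda_1$, and at least $e^{cn}$ for some $c=c(\lambda,d)>0$ if $\lambda>\lambda_1$.

By Jensen's inequality, the hypothesis also holds for large $d$ in any family of laws for which $\mathbb Ee^{c\xi/d}$ stays bounded for some $c>0$. This includes all the concentrated families of [12], so their asymptotic agreement of thresholds becomes an equality. The Poisson range $1<d<20$, and the conjecture for general $\mu$, remain open.

Huang [6] asked whether $\lambda_1<\lambda_2$ on Galton–Watson trees with exponential tails. Su [14] proved this for certain offspring laws, but I know of no earlier case with unbounded offspring.

Both theorems rest on the following inequality. Write $g(x,y)$ for the expected total time that $y$ is infected, starting from $x$ alone.

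**Theorem 3.** On every locally finite rooted tree, for every $\lambda>0$,
$$\sum_y g(o,y)^2\le\sum_{A\ni o}(6\lambda^2)^{|A|-1},$$
where $A$ runs over the finite connected vertex sets containing the root $o$.

Each edge costs $\lambda^2$ rather than $\lambda$. The bound therefore stays finite beyond $\lambda_1\approx 1/d$.

### Method

The method has parallels with André and Planche's analysis of a system of spiking neurons [3]. On a sparse graph, they use additivity to reduce the extinction time to the tail for a single seed, which they control by a branching comparison. On the complete graph, which is metastable, they use the explicit invariant measure of an auxiliary chain that is not allowed to die.

A random graph contains regions of both kinds, and we apply two similar devices on the same tree. Infections entering weak branches are replaced by independent copies. Metastable clusters are replaced by an auxiliary process, which we compute by forbidding it to die. Self-duality links the two and gives Theorem 3. We then prove that the outbreak from one seed has a finite second moment for every $\lambda<\lambda_1$, and finish by additivity.

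The auxiliary process refines the root-added process of [4]. The idea that only returning infections should count appears in different forms in [13] and [5]. Lemma 6 is an analogue of the tree-graph inequality [1], and Lemma 7 uses unexplored subtrees as in [6].

## 2. Preliminaries

We use the graphical construction by recovery marks and infection arrows [10]. Let $\eta^A_t$ be the process started from $A$. The symbols $\mathbf P,\mathbf E$ refer to a fixed graph. Put
$$P_t(x,y)=\mathbf P(y\in\eta_t^x),\qquad g^t(x,y)=\int_0^tP_s(x,y)\,ds,\qquad B(x)=\sum_yg(x,y)^2,$$
where $g=g^\infty$. These quantities increase with the graph, and on an infinite graph they are limits over finite subgraphs.

The process is additive: $\eta_t^A=\bigcup_{x\in A}\eta_t^x$. Self-duality and the Markov property give
$$P_t(x,y)=P_t(y,x),\qquad e^{-u}P_s(x,z)\le P_{s+u}(x,z)\le\sum_yP_s(x,y)P_u(y,z).\tag{2}$$
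Let $N_y^t$ count the transitions of $y$ from infected to healthy by time $t$. Starting from $x$, we have $\mathbf EN_y^t=g^t(x,y)$.

We use two random trees, each with root $o$.

- $\mathbb T$ is the Galton–Watson tree with offspring $\xi$. On $\mathbb T$, $\deg(y)$ means one plus the number of children of $y$, including when $y=o$.
- $\mathbb U$ has root offspring law $\mu$ and all other offspring distributed as $\xi$. On $\mathbb U$, $\deg$ is the graph degree.

The tree $\mathbb U$ satisfies the mass transport principle [2]:
$$\mathbb E_{\mathbb U}\sum_zF(o,z)=\mathbb E_{\mathbb U}\sum_zF(z,o)$$
for every nonnegative isomorphism-invariant function $F$ of the tree and two vertices. Expectations $\mathbb E$ average over both the graph and the process. Define
$$m^t(x)=\sum_y\deg(y)g^t(x,y),\qquad m=m^\infty,\qquad a(t)=\mathbb E_{\mathbb T}\,m^t(o).$$

To reach a vertex at distance $r$ by time $t$, the infection needs $r$ time-ordered arrows along the geodesic. This has probability at most $(\lambda t)^r/r!$. Hence, on both trees, almost surely only finitely many vertices are infected in bounded time, and
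$$a(t)\le(d+1)\,t\,e^{d\lambda t}.\tag{3}$$

Constants $C,c$ may depend on $\mu$ and $\lambda$, but not on $t$, $n$ or a truncation depth.

## 3. Proof of Theorem 3

Fix a finite rooted tree. Let $T_v$ consist of $v$ and its descendants. Let $g_v^t$ be the function $g^t$ for the process restricted to $T_v$, and put $B_v=\sum_yg_v(v,y)^2$.

A *copy at $w$* is a contact process on $T_w$ started from $w$, together with an independent rate-$\lambda$ process of arrows from $w$ to its parent. Such an arrow is a *return* if $w$ is infected in the copy at that time. Let $\rho_w$ be the time of the last return, or $0$ if there is none. Bounding $\rho_w$ by the sum of all return times and applying (2) on $T_w$ gives
$$\mathbf E\rho_w\le\lambda\int_0^\infty tP_t(w,w)\,dt=\lambda\int_0^\infty\!\!\int_0^\infty P_{s+u}(w,w)\,ds\,du\le\lambda B_w.\tag{4}$$

Declare each vertex *weak* or *strong*, for now arbitrarily. Working up from the leaves, define
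$$S_v=\prod_{w\text{ child of }v}s_w,\qquad s_w=\begin{cases}\exp(\lambda\mathbf E\rho_w),&w\text{ weak},\\ 1+\lambda S_w,&w\text{ strong}.\end{cases}$$
For $t\le\infty$, set $\Gamma_v^t(v)=S_v$. If $w$ is a child of $v$ and $y\in T_w$, set
$$\Gamma_v^t(y)=\begin{cases}\lambda S_v\,g_w^t(w,y),&w\text{ weak},\\ \lambda S_v\,\Gamma_w^t(y)/s_w,&w\text{ strong}.\end{cases}\tag{5}$$

**Lemma 4.** For all $y\in T_v$, we have $g_v^t(v,y)\le\Gamma_v^t(y)$.

*Proof.* Let $K$ consist of $v$ and the descendants reached from $v$ by stepping only to strong children. For $z\in K$, the number $\Gamma_v^t(z)$ does not depend on $t$, and we write it as $\Gamma_v(z)$.

*Step 1: independent copies.* Use the ordinary graphical construction on $K$. For each $z\in K$ and each weak child $w$ of $z$, launch independent copies at $w$ at the times of a rate-$\lambda$ Poisson process.

We build the contact process on $T_v$ from these data, labelling each infected vertex outside $K$ by a copy. If a copy is launched while $z$ is infected and $w$ is healthy, then $w$ becomes infected with that label. A labelled vertex uses the recovery marks and outgoing arrows of its copy. It passes its label to any healthy vertex outside $K$ that it infects.

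The Poisson clocks are independent, so this process has the contact process rates. By induction over transitions, a vertex with a given label is also infected in the corresponding copy.

*Step 2: the active set.* Initially only $v$ is *active*. The active set evolves as follows.

- An arrow from an active vertex to a strong child makes that child active.
- A copy launched from $z$ while $z$ is active *holds* $z$ up to and including its last return.
- An active vertex becomes inactive at a recovery mark if it has no active child and no copy holds it.

All ancestors in $K$ of an active vertex are active.

Every infected vertex of $K$ is active. Indeed, an infection sent to a strong child activates it, and an infection sent to a parent within $K$ finds that parent active. An infection arriving at $z$ from a weak child is a return of a copy launched while $z$ was infected, so that copy still holds $z$. Finally, a vertex is deactivated only at a recovery mark, which also cures it.

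*Step 3: the expected active time of $z\in K$ is $\Gamma_v(z)$.* We use induction from the leaves. The active set depends on the copies only through their independent holding times.

Modify the process by keeping $v$ active forever. The following systems are then independent.

- The copies holding $v$ form an infinite-server queue with Poisson arrivals. Its limiting probability of being empty is $\prod_{w\text{ weak}}e^{-\lambda\mathbf E\rho_w}$, the product being over children of $v$.
- Each strong child $w$ alternates between exponential inactive periods of mean $1/\lambda$ and active periods of mean $S_w$. In the limit it is inactive with probability $1/s_w$, and a vertex $z\in K\cap T_w$ is active with probability $\lambda\Gamma_w(z)/s_w$.

Call $v$ *free* if it is not held and has no active child. The long-run fraction of time that $v$ is free is therefore $1/S_v$.

The modified process regenerates at each recovery mark of $v$ that occurs while $v$ is free. Its first cycle is the original active process. The free time in one cycle is exponential with mean $1$, so the renewal–reward theorem shows that the mean cycle length is $S_v$. The same theorem gives $z\in K\cap T_w$ the mean active time $S_v\lambda\Gamma_w(z)/s_w=\Gamma_v(z)$ per cycle.

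*Step 4: conclusion.* Steps 2 and 3 prove the lemma for $y\in K$. Otherwise $y\in T_w$ for a weak child $w$ of some $z\in K$. On average, $\lambda\Gamma_v(z)$ copies are launched at $w$ while $z$ is active. Each is independent of the active set before its launch. Hence
$$g_v^t(v,y)\le\lambda\Gamma_v(z)g_w^t(w,y)=\Gamma_v^t(y).\qquad\square$$

Let $V_v$ be the right side of Theorem 3 for the tree $T_v$. It satisfies
$$V_v=\prod_{w\text{ child of }v}(1+6\lambda^2V_w).$$
Put $x_w=\lambda\sqrt{V_w}$. **From now on, $w$ is weak if and only if $x_w\le1/2$.**

We show by induction that $W_v:=\sum_y\Gamma_v^\infty(y)^2\le V_v$. For a child $w$, Lemma 4 and the induction hypothesis give $B_w\le W_w\le V_w$ and $S_w^2\le W_w\le V_w$. Using (4), we get
$$s_w\le e^{x_w^2}\quad(w\text{ weak}),\qquad s_w\le1+x_w\quad(w\text{ strong}).\tag{6}$$
By (5),
$$\begin{aligned}W_v&=S_v^2\Big(1+\sum_{\text{weak}}\lambda^2B_w+\sum_{\text{strong}}\lambda^2W_w/s_w^2\Big)\\&\le\prod_{\text{weak}}s_w^2(1+\lambda^2B_w)\prod_{\text{strong}}(s_w^2+\lambda^2W_w)\\&\le\prod_{\text{weak}}e^{3x_w^2}\prod_{\text{strong}}(1+2x_w+2x_w^2).\end{aligned}$$
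Every factor in the last line is at most $1+6x_w^2$. For weak $w$, this follows from convexity in $x_w^2$ and $e^{3/4}<5/2$. For strong $w$, it follows from $2x_w\le4x_w^2$.

Thus $B_v\le W_v\le V_v$. Monotone convergence extends the bound to infinite trees, proving Theorem 3. $\square$

## 4. Moments on Galton–Watson trees

The next result bounds higher moments in terms of the first moment $a(t)$. It does not assume $\lambda<\lambda_1$.

**Proposition 5.** Under (A), we have $\mathbb E_{\mathbb T}B(o)^{3/2}\le4$. Moreover, for all $t<\infty$,
$$\mathbb E_{\mathbb U}[m^t(o)B(o)]\le C(1+a(t)),\qquad\mathbb E_{\mathbb U}[m^t(o)^3]\le C(1+a(t))^3.$$

*Proof.* By Jensen's inequality, (A) and $d>1$ give $\lambda\le1/4$.

*Step 1: a fixed point.* Let $\psi(s)=\mathbb Es^\xi$ and $u_0=4^{2/3}$. Since $9u_0<23$, we have $(1+6\lambda^2u_0)^{3/2}<e^{23\lambda^2}$. Hence
$$F(u)=\psi\big((1+6\lambda^2u)^{3/2}\big)-u^{3/2}$$
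is differentiable on $[0,u_0]$, with $F(0)=1$ and $F(u_0)\le0$.

Let $u_*$ be its first zero, and put $\alpha=(1+6\lambda^2u_*)^{3/2}$. The inequality $F'(u_*)\le0$ gives $6\lambda^2\psi'(\alpha)\le\sqrt{u_*}\le4^{1/3}$. Together with $\alpha<e^{23\lambda^2}$, this yields
$$3\lambda^2\psi'(\alpha)<\tfrac45,\qquad\mathbb E[(\xi+1)^3\alpha^\xi]<\infty.\tag{7}$$

*Step 2: a recursion.* Truncate $\mathbb T$ at depth $r$, keeping the original weights $\deg(y)$. With the notation of Section 3, put
$$U_v=\sqrt{V_v},\qquad f_v=(1+6\lambda^2V_v)^{1/2},$$
$$m_v=\sum_y\deg(y)g_v^t(v,y),\qquad M_v=\sum_y\deg(y)\Gamma_v^t(y).$$
Then $m_v\le M_v$ by Lemma 4, and $U_v=\prod_wf_w$, the product being over children.

Let $Y_w=e^{1/4}m_w$ for weak $w$, and $Y_w=M_w$ for strong $w$. By (6), $s_w\le f_w$ for every $w$, and $s_w\le e^{1/4}$ for weak $w$. So (5) gives
$$M_v\le U_v\Big(\deg(v)+\sum_w\lambda Y_w/f_w\Big).\tag{8}$$

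For the tree of depth $r$ and $0\le j\le3$, define
$$X_j(r)=\mathbb E[M_o^jU_o^{3-j}],\qquad Z_j(r)=\mathbb E[(\lambda Y_o)^jf_o^{3-j}].$$
We have $X_0(0)=1\le\psi(\alpha)=u_*^{3/2}$. If $X_0(r)\le u_*^{3/2}$, then Minkowski's inequality gives $Z_0(r)\le\alpha$, and so $X_0(r+1)=\psi(Z_0(r))\le u_*^{3/2}$. Both bounds therefore hold for all $r$. Theorem 3 now gives the first assertion.

*Step 3: higher moments.* Let $j\in\{1,2,3\}$. Condition on the root of the depth-$(r+1)$ tree having $k$ children. By (8),
$$M_o^jU_o^{3-j}\le\Big(k+1+\sum_w\lambda Y_w/f_w\Big)^j\prod_wf_w^3.$$
View the bracket as a sum of $2k+1$ terms and expand. Separate the $k$ monomials $(\lambda Y_w/f_w)^j$ from the others. By independence of the subtrees, the conditional expectation is at most
$$k\alpha^{k-1}Z_j(r)+(2k+1)^3\alpha^kQ_j(r),\tag{9}$$
where
$$Q_1=1,\qquad Q_2=(1+Z_1)^2,\qquad Q_3=(1+Z_1)^3+(1+Z_1)Z_2.$$

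For a weak vertex, $\lambda Yf^2\le\frac14e^{1/4}\cdot\frac52\,m_o\le m_o$. For a strong vertex, $f^2\le10\lambda^2U^2$. In both cases $Y\le e^{1/4}M$ and $f^2\le\frac{11}8U^2$. Since $\mathbb Em_o\le a(t)$ and $\lambda\le1/4$, it follows that
$$Z_1\le a(t)+3\lambda^2X_1,\qquad Z_2\le3\lambda^2X_2,\qquad Z_3\le3\lambda^2X_3.$$
Averaging (9) over $k$ and using (7), we obtain
$$X_1(r+1)\le\tfrac45X_1(r)+C(1+a(t)),$$
$$X_j(r+1)\le\tfrac45X_j(r)+CQ_j(r)\qquad(j=2,3).$$
Also $X_j(0)=\mathbb E(\xi+1)^j$. Taking $j=1,2,3$ in turn shows that $X_j(r)$ and $Z_j(r)$ are at most $C(1+a(t))^j$, uniformly in $r$.

For $\mathbb U$, average (9) over $k\sim\mu$ instead. The sums converge by (7), because $\mu(k)\le\bar\mu\,\mathbb P(\xi=k-1)$ for $k\ge1$. Finally use $m_o\le M_o$ and $B_o\le U_o^2$, and let $r\to\infty$. $\square$

## 5. Second moments throughout the subcritical phase

Start the process from $o$. Let $R$ be the set of vertices ever infected, let $H=\sum_{y\in R}\deg(y)$, and let $\tau$ be the extinction time. For $\varphi\ge0$, write $g\varphi(z)=\sum_yg(z,y)\varphi(y)$.

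**Lemma 6.** On a finite graph, and on almost every realization of $\mathbb T$ or $\mathbb U$, for $t\le\infty$,
$$\mathbf E\Big(\sum_y\varphi(y)N_y^t\Big)^2\le4\sum_zg^{t+1}(o,z)\,(g\varphi(z))^2.$$

*Proof.* First suppose that the graph and $t$ are finite. Put
$$h_u(A)=\sum_y\varphi(y)\int_0^u\mathbf P(y\in\eta_s^A)\,ds.$$
The Doob martingale of $\sum_y\varphi(y)N_y^t$ is
$$\sum_y\varphi(y)N_y^s+h_{t-s}(\eta_s),\qquad0\le s\le t.$$
It has finite variation, so its terminal variance is the expected sum of its squared jumps.

Additivity gives $0\le h_u(A\cup\{z\})-h_u(A)\le g\varphi(z)$. Also $\varphi(z)\le g\varphi(z)$, since $g(z,z)\ge1$. A change of state at $z$ therefore moves the martingale by at most $g\varphi(z)$ in absolute value.

By (2), the expected number of changes at $z$ is at most
$$2g^t(o,z)+P_t(o,z)\le2g^{t+1}(o,z).$$
So the variance is at most half the stated bound. The squared mean is at most $(g\varphi(o))^2$. This is also at most half the bound, because $g^{t+1}(o,o)\ge1/2$.

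On $\mathbb T$ and $\mathbb U$, the process stays in a finite set up to time $t$, so Fatou's lemma along finite balls gives the result. Monotone convergence covers $t=\infty$. $\square$

The next lemma is the only place where the assumption $\lambda<\lambda_1$ enters.

**Lemma 7.** If $\lambda<\lambda_1$, then $\mathbb E_{\mathbb T}H<\infty$.

*Proof.* Let $R_r$ be the set of vertices ever infected by the process restricted to depth at most $r$. Whether and when $y$ is first infected is independent of its number of children and of its recovery marks. Hence
$$\mathbb E\sum_{y\in R_r}\deg(y)=(d+1)\mathbb E|R_r|,$$
and it suffices to bound $\mathbb E|R_r|$ uniformly in $r$.

A *boundary vertex* is a vertex of $\mathbb T\setminus R_r$ whose parent lies in $R_r$. The expected number of boundary vertices is $1+(d-1)\mathbb E|R_r|$.

Put $\delta=(d-1)/(2d)$. The vertices of $R_r$ whose first infectious period is shorter than $\delta$ have at most $\delta d\,\mathbb E|R_r|$ children in expectation. So, on average, at least $\frac{d-1}2\mathbb E|R_r|$ boundary vertices have a parent whose first infectious period lasts at least $\delta$.

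Choose $\varepsilon>0$ with $\lambda+\varepsilon<\lambda_1$, and add independent arrows at rate $\varepsilon$. Call a boundary vertex a *seed* if it receives an added arrow from its parent during the parent's first infectious period. The mean number of seeds is at least
$$(1-e^{-\varepsilon\delta})\,\tfrac{d-1}2\,\mathbb E|R_r|.\tag{10}$$

The subtrees rooted at the seeds are disjoint, and neither their shapes nor their internal marks have been examined. Repeat the construction in each of them, from the time its seed is infected. The seeds form a Galton–Watson process, and all of them are infected in the contact process of rate $\lambda+\varepsilon$.

If (10) exceeded $1$, that contact process would infect infinitely many vertices with positive probability, and hence survive. This contradicts $\lambda+\varepsilon<\lambda_1$. So (10) is at most $1$ for every $r$. $\square$

**Proposition 8.** If $\lambda<\lambda_1$ and (A) holds, then
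$$\mathbb E_{\mathbb T}\,m(o)<\infty,\qquad\mathbb E_{\mathbb U}H^2<\infty,\qquad\mathbb E_{\mathbb U}\tau^2<\infty.$$

*Proof.* If $y'$ is adjacent to $y$, the strong Markov property and symmetry give $g(z,y')\ge\frac\lambda{1+\lambda}g(z,y)$. When a tree is rooted at $z$, each vertex has at least its graph degree minus one children. Summing over these children gives, on $\mathbb U$,
$$\sum_y\deg(y)g(z,y)^2\le CB(z).\tag{11}$$

Join the root of $\mathbb T$ by an edge to the root of an independent copy of $\mathbb T$. The resulting rooted tree has the law of $\mathbb U$ biased by $\deg(o)/\bar\mu$. Its graph degrees agree with the weights $\deg$ on $\mathbb T$.

Apply Lemma 6 with $\varphi=\mathbf 1_{\{y\}}$, enlarge the tree in this way, and use (11). By mass transport and Proposition 5,
$$\begin{aligned}\mathbb E_{\mathbb T}\sum_y\deg(y)(N_y^t)^2&\le C\,\mathbb E_{\mathbb U}\sum_z\deg(o)g^{t+1}(o,z)B(z)\\&=C\,\mathbb E_{\mathbb U}[m^{t+1}(o)B(o)]\\&\le C(1+a(t+1)).\end{aligned}$$
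Since $a(t)=\mathbb E_{\mathbb T}\sum_{y\in R}\deg(y)N_y^t$, the Cauchy–Schwarz inequality gives
$$a(t)^2\le\mathbb E_{\mathbb T}H\cdot C(1+a(t+1)).$$

By Lemma 7, there is therefore a constant $C_0$ such that $b(t)=(1+a(t))/C_0$ satisfies $b(t+1)\ge b(t)^2$ for all $t$. If $b(t)>1$ for some $t$, then $b(t+k)\ge b(t)^{2^k}$ for all $k$, contradicting (3). Thus $a$ is bounded. This proves the first assertion, and Proposition 5 gives $\mathbb E_{\mathbb U}m(o)^3<\infty$.

Let $N=\sum_y\deg(y)N_y^\infty$. Lemma 6 with $\varphi=\deg$, followed by mass transport, gives
$$\mathbb E_{\mathbb U}N^2\le4\,\mathbb E_{\mathbb U}\sum_zg(o,z)m(z)^2=4\,\mathbb E_{\mathbb U}\Big[m(o)^2\sum_zg(o,z)\Big]\le4\,\mathbb E_{\mathbb U}m(o)^3.$$
Every vertex of $R$ recovers at least once, so $H\le N$. This proves the second assertion.

Finally, let $J_t=\sum_yN_y^t$. Then $J_t\le N+1$, where the extra $1$ covers an isolated root. The process $J_t-\int_0^t|\eta_s|\,ds$ is a martingale with variance $\mathbb EJ_t$, and $\tau\wedge t\le\int_0^t|\eta_s|\,ds$. Hence
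$$\mathbb E_{\mathbb U}(\tau\wedge t)^2\le2\mathbb E_{\mathbb U}J_t^2+2\mathbb E_{\mathbb U}J_t\le C.\qquad\square$$

To handle the short cycles of $G_n$, we need one further consequence.

**Lemma 9.** Assume $\lambda<\lambda_1$ and (A). Attach finitely many independent copies of $\mathbb T$, each by one edge at its root, to a finite multigraph $F$. Almost surely, the contact process started from $F$ dies out after infecting finitely many vertices.

*Proof.* Fix the attached trees. By Proposition 8, almost surely the process on each of them, started from its root, has finite expected lifetime and finite range.

Use the construction in Step 1 of Lemma 4, with $F$ in place of $K$. The living copies form an infinite-server queue with finite mean service time. This queue is empty at an infinite sequence of stopping times, which we may take at least one time unit apart.

After each such time, with a fixed positive probability, the next unit interval contains a recovery mark at every vertex of $F$ and no arrow or launch from any vertex of $F$. This event kills the process, and almost surely it eventually occurs. Only finitely many copies have been launched by then. $\square$

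## 6. From the tree to the random graph

We consider only those $n$ for which the degree sum can be even. Along these $n$, the probability of an even sum is bounded below.

Order the half-edges at each vertex. Exploring from a vertex $v$ then gives each discovered vertex an address, namely the sequence of half-edge numbers followed to reach it. At each vertex other than $v$, the entry half-edge is omitted from the numbering.

A *pattern* $\pi$ is a finite rooted tree of addresses with a degree prescribed at each vertex. Half-edges not used by the tree are *open*. The pattern *occurs at $v$* if following its addresses from $v$ leads to distinct vertices with the prescribed degrees. If these degrees are $d_1,\dots,d_k$, with $d_1$ at the root, then $\pi$ occurs at the root of $\mathbb U$ with probability
$$p(\pi)=\mu(d_1)\prod_{i=2}^k\frac{d_i\mu(d_i)}{\bar\mu}.$$

**Lemma 10.** Let $n$ be large, and let $\pi$ have $k\le\sqrt n+1$ vertices. Then $\pi$ occurs at a given vertex of $G_n$ with probability at most $Cp(\pi)$. The probability that it occurs and two specified open half-edges are paired together is at most $Cp(\pi)/n$.

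*Proof.* Let $s\in\{0,1\}$ be the number of extra pairs. There are at most $n^{k-1}$ choices for the nonroot vertices and $\prod_{i\ge2}d_i$ choices for their entry half-edges.

Let $\Delta$ be the total degree of the other $n-k$ vertices. Each of the $k-1+s$ required pairings has conditional probability at most $1/(\Delta+1)$. Removing the parity conditioning costs a constant factor. The probability in question is thus at most
$$Cp(\pi)\,n^{-s}\;\mathbb E\max\Big(1,\frac{n\bar\mu}{\Delta+1}\Big)^k,$$
where $\Delta$ is now a sum of $n-k$ independent variables with law $\mu$.

It remains to bound the last expectation. Put $\bar\Delta=(n-k)\bar\mu$. Since $k\le\sqrt n+1$, we have $(n\bar\mu/\bar\Delta)^k\le C$. The degrees are nonnegative with finite variance, so
$$\mathbb Ee^{\theta(\bar\Delta-\Delta)}\le e^{Cn\theta^2}\qquad(\theta\ge0).$$
On $\{\Delta\ge\bar\Delta/2\}$,
$$\max(1,\bar\Delta/\Delta)^k\le1+e^{2k(\bar\Delta-\Delta)/\bar\Delta},$$
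and the right side has bounded mean. The complementary event has probability at most $e^{-cn}$, so it contributes at most $(n\bar\mu)^ke^{-cn}=o(1)$. $\square$

For a fixed pattern, the same count and the law of large numbers show that these probabilities equal
$$(1+o(1))\,p(\pi)(n\bar\mu)^{-s}.\tag{12}$$

### Proof of Theorem 1

Let $\tau(v)$ be the extinction time on $G_n$ starting from $v$. By additivity, $\tau_n=\max_v\tau(v)$. Fix $\varepsilon>0$ and $L<\infty$.

Run the process from $v$, revealing the partner of a half-edge when an infected vertex first sends an arrow along it. A *collision* occurs if the partner belongs to an already discovered vertex. Stop at extinction, at the first collision, when the total discovered degree exceeds $\sqrt n$, or at time $\varepsilon\sqrt n$, whichever comes first.

Attach the Poisson clocks to addresses, and condition on them. Before a collision, the exploration follows the same deterministic rule on $G_n$ and on $\mathbb U$. If $\pi$ is a possible state of this rule, the exploration reaches $\pi$ exactly when $\pi$ occurs. Every such pattern has at most $\sqrt n+1$ vertices. We can therefore sum Lemma 10 over patterns and then average over the clocks.

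If $\tau(v)>\varepsilon\sqrt n$, one of three cases occurs.

*Case 1: the exploration stops because of size or time.* By Proposition 8, this has probability at most
$$C\,\mathbb P_{\mathbb U}(H>\sqrt n)+C\,\mathbb P_{\mathbb U}(\tau\ge\varepsilon\sqrt n)=o(1/n).$$

*Case 2: a collision occurs when the discovered degree exceeds $L$.* The exploration on $\mathbb U$ reveals at most $H$ edges, and at each step there are at most $H$ open half-edges. By the second part of Lemma 10, this case has probability at most
$$\frac Cn\,\mathbb E_{\mathbb U}\big[H^2\mathbf 1_{\{H>L\}}\big],$$
with $C$ independent of $L$.

*Case 3: a collision occurs when the discovered degree is at most $L$.* Then one of finitely many patterns occurs at $v$ with two specified open half-edges paired. Each of these events depends only on the graph and has probability $O(1/n)$.

Condition on one such event. Applying (12) to extensions of the pattern shows that the graph seen from $v$ converges locally to a finite unicyclic multigraph with independent copies of $\mathbb T$ attached at its remaining open half-edges. By Lemma 9, the process on this limit has finite range and finite lifetime. Hence the conditional probability that $\tau(v)>\varepsilon\sqrt n$ tends to zero. For fixed $L$, this case contributes $o(1/n)$.

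Summing over $v$ gives
$$\limsup_{n\to\infty}\mathbb P(\tau_n>\varepsilon\sqrt n)\le C\,\mathbb E_{\mathbb U}\big[H^2\mathbf 1_{\{H>L\}}\big].$$
The right side tends to zero as $L\to\infty$, by Proposition 8. $\square$

### Proof of Theorem 2

The hypothesis implies (A) for all $\lambda\le\lambda_*:=\sqrt{24/23}\,/(d-1)$. By (1), $\lambda_1<\lambda_*$. Theorem 1 therefore gives $\lambda_c^-\ge\lambda_1$. Monotonicity and (1) give $\lambda_c^-\le\lambda_c^+\le\lambda_1$, so the three thresholds coincide.

At $\lambda_*$, Proposition 5 gives $g(o,o)<\infty$ almost surely on $\mathbb T$. The root then recovers only finitely many times, so there is no local survival. Thus $\lambda_2\ge\lambda_*>\lambda_1$.

If $\mu$ is Poisson($d$), then so is $\xi$, and the hypothesis becomes
$$(d-1)^2\log\Big(1+\frac{\log4}d\Big)\ge24.$$
The left side is the product of the positive increasing functions $(d-1)^2/d$ and $d\log(1+(\log4)/d)$. At $d=20$ it exceeds $24.1$.

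Finally, events whose probability tends to zero in the Poisson configuration model also have probability tending to zero in $G(n,d/n)$; see [8, Theorem 1.1] and [12, Section 2.2]. This transfers both bounds on the extinction time to $G(n,d/n)$. $\square$
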